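# Pareto-optimal online resource allocation with set advice for any number of fare classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Golrezaei, Jaillet and Zhou determined the optimal consistency–robustness trade-off for single-resource allocation with two fare classes and a convex advice set. We determine it for any number of classes and any advice set. An explicit rule with adaptive nested protection levels is optimal among all randomized online policies. The protection levels are the slopes of the value function of a control problem for a random walk on the fares. For box advice the rule takes $O(n^2)$ operations per request, where $n$ is the number of classes. For polyhedral advice and bounded fare ratio we give an approximation scheme that is polynomial in $n$, and we show that no fully polynomial scheme exists unless P = NP.

## 1. Introduction

### 1.1 Model

A seller has one unit of a divisible resource. There are $n\ge2$ classes with fares $0<r_1<\dots<r_n=1$, and we put $r_0=0$. An adversary chooses a finite sequence $I$ of requests, each with a class and a positive size. When a request arrives, the seller irrevocably accepts any part of it, subject to capacity. The seller does not know the future requests or their number.

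Let $x(I)\in\mathbb R_+^n$ be the vector of total demands, and write $|x|=\sum_i x_i$. The hindsight optimum is

$$
\mathrm{OPT}(x)=\max\{r\cdot a: 0\le a\le x,\ |a|\le1\}=\sum_{k=1}^n(r_k-r_{k-1})\min\{1,x_k+\dots+x_n\}. \tag{1}
$$

The *advice* is a set $K\subseteq\mathbb R_+^n$. A pair $(C,R)\in[0,1]^2$ is *achievable* if some policy earns, in expectation, at least $C\cdot\mathrm{OPT}$ whenever $x(I)\in K$ (consistency), and at least $R\cdot\mathrm{OPT}$ always (robustness).

### 1.2 Best previously known results

- **No advice, any $n$.** Ball and Queyranne [1] found the optimal ratio $1/\sum_k(1-r_{k-1}/r_k)$.
- **Trusted box advice, any $n$.** Lan, Gao, Ball and Karaesmen [2] found the optimal $C$ when there is no robustness requirement. Perakis and Roels [3] treat trusted polyhedral sets within classes of open-loop controls.
- **Point advice, any $n$.** Balseiro, Kroer and Kumar [4] found the Pareto frontier by a linear program. Their advice specifies the highest fares that will arrive, and corresponds to a particular box $K$.
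- **Convex advice, $n=2$.** Golrezaei, Jaillet and Zhou [5, Theorem 1] found the frontier and proved that adaptive protection levels attain it. For $n\ge3$ they propose a mixed-integer program and an interpolation heuristic, without an optimality theorem.

To my knowledge, the frontier for $n\ge3$ was not known even for general boxes.

The proof in [5] reduces to sequences in which low fares arrive first. For $n=3$, such sequences no longer determine the frontier. Take $r_2=1/2$ and $K=\{(t,1,t):0\le t\le1\}$. If low fares are promised to come first, class 1 reveals $t$, so $C=1$ is possible. Without that promise, let the class-2 request come first, and let $a$ be the expected amount accepted. The cases $t=0$ and $t=1$ give $C\le\min\{a,1-a/2\}\le2/3$.

### 1.3 New results

We solve a more general problem. A *target* is any bounded function $T:\mathbb R_+^n\to\mathbb R$. The *margin* of a policy is

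$$\inf_I\big(\mathbb E[\text{revenue on }I]-T(x(I))\big),$$

where the empty sequence is allowed. Thus $(C,R)$ is achievable exactly when some policy has nonnegative margin for

$$T_{C,R}(x)=\max\{R,\ C\,\mathbf 1_K(x)\}\,\mathrm{OPT}(x).$$

Other targets express additive regret, or guarantees that decay with the distance from $K$. Define

$$
L(x)=\sup_{y\ge x}\,[T(y)-r\cdot(y-x)],\qquad M(x)=\sup_{y\ge x}T(y).
$$

For $0<j<n$, define $p_j,q_j>0$ by $p_j+q_j=1$ and $p_jr_{j-1}+q_jr_{j+1}=r_j$. Consider the equations

$$
w_0=L,\qquad w_n=M,\qquad w_j(x)=\sup_{s\ge0}\,\big[p_jw_{j-1}(x+se_j)+q_jw_{j+1}(x+se_j)\big]. \tag{2}
$$

**Theorem 1 (exact solution).** For every $n$ and every target $T$, system (2) has a unique bounded solution. The protection levels

$$\pi_i(x)=\frac{w_{i+1}(x)-w_i(x)}{r_{i+1}-r_i}\quad(i<n),\qquad\pi_n=0$$

are nested: $\pi_1\ge\dots\ge\pi_n$. Consider the following policy.

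> When a class-$i$ request of size $s$ brings the total demand seen to $x$, and capacity $c$ remains, accept $\min\{s,(c-\pi_i(x))^+\}$.

Its margin is $\min_{0\le j\le n}(r_j-w_j(0))$, and no deterministic or randomized policy has a larger margin.

In particular, take any set $K$ and $T=T_{C,R}$. Then $(C,R)$ is achievable if and only if $w_j(0)\le r_j$ for all $0<j<n$, and in that case this policy achieves it.

The other three theorems concern computation.

**Theorem 2 (boxes).** Let $K=\{x:\ell\le x\le u\}$, where $0\le \ell\le u$ and infinite upper bounds are allowed. The policy of Theorem 1 for $T_{C,R}$ can be run exactly with $O(n^2)$ arithmetic operations per request. The achievable pairs are described by an explicit linear program with $n+2$ variables and $O(n^2)$ constraints.

The *$\varepsilon$-gap problem*, for $0<\varepsilon\le 1/2$, is the following. Given $r,K,C,R$, either report correctly that $(C,R)$ is not achievable, or produce a policy achieving $((1-\varepsilon)C,(1-\varepsilon)R)$.

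**Theorem 3 (approximation schemes).** Let $K$ be convex and put $t=1/(\varepsilon r_1)$. The $\varepsilon$-gap problem can be solved with either of the following bounds on both preprocessing and work per request:

1. $2^{2^{O(t^2\log t)}}$ convex programs, each with $n\,2^{O(t^2\log t)}$ variables.
2. If $K\subseteq[0,U]^n$ for an integer $U\ge1$: $(nUt)^{O(n)}$ arithmetic operations and convex programs with $O(n)$ variables.

Each program has a linear objective, linear constraints, and constraints of the form $y\in K$.

For a rational polyhedron these are linear programs. With bounded fare ratio $1/r_1$, part 1 is therefore a polynomial-time scheme for arbitrary $n$, with degree independent of $\varepsilon$. Part 2 is fully polynomial for fixed $n$ and $U$.

**Theorem 4 (hardness).** The $\varepsilon$-gap problem is NP-hard for $\varepsilon=1/(5120n^3)$. This holds even if $R=1/4$, $r_1>1/20$, and $K\subseteq[0,1]^n$ is a polytope given by $O(n)$ inequalities.

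**Ideas from elsewhere.** Adaptive protection levels come from [5]. Ours apply to the remaining capacity and may depend on the demand of every class. Valuing inventory at a martingale price is familiar from super-replication under transaction costs [6]. Section 3 uses the idea of following the advice and then flooding the seller with demand [4], and the concave-majorant description of optimal stopping [7].

## 2. Proof of Theorem 1

Section 4 needs slightly more generality, which does not change the proof. Fix *levels* $0=\lambda_0<\dots<\lambda_N=1$, and let each class have its fare in $\{\lambda_1,\dots,\lambda_N\}$. A level may carry several classes or none. Let $Z_j$ be the cone of nonnegative vectors supported on the classes with fare $\lambda_j$. Define $p_j,q_j$ from the levels, and replace (2) by

$$
w_0=L,\qquad w_N=M,\qquad w_j(x)=\sup_{z\in Z_j}\big[p_jw_{j-1}(x+z)+q_jw_{j+1}(x+z)\big]. \tag{3}
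$$

Theorem 1 is the case $N=n$, $\lambda_j=r_j$. We call a sequence $(f_j)$ concave or convex if its piecewise linear interpolation at the points $\lambda_j$ is.

### 2.1 A control problem

Let $J_t$ be the walk that moves from an interior level $j$ to $j-1$ with probability $p_j$, and to $j+1$ with probability $q_j$. It is absorbed at $0$ or $N$, at an almost surely finite time $\tau$. Put $B=\mathbf 1\{J_\tau=N\}$, $H_t=\max_{s\le t}J_s$ and $H=H_\tau$. Since $\lambda_{J_t}$ is a martingale, the walk started at $j$ satisfies

$$
\mathbb E_j[B]=\lambda_j,\qquad {\Pr}_j(H\ge k)=\lambda_j/\lambda_k\quad(k\ge\max\{j,1\}). \tag{4}
$$

A *strategy* starts from a demand vector $x$. At each time $t<\tau$ it adds a vector in $Z_{J_t}$, chosen as a function of $J_0,\dots,J_t$. Let $X$ be the final demand.

**Lemma 5.** System (3) has a unique bounded solution, and

$$
w_j(x)=\sup_{\text{strategies}}\mathbb E_j\big[(1-B)L(X)+B\,M(X)\big]. \tag{5}
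$$

*Proof.* Put $\omega_j=\lambda_j(1-\lambda_j)$. Then

$$
p_j\omega_{j-1}+q_j\omega_{j+1}=\omega_j-(\lambda_j-\lambda_{j-1})(\lambda_{j+1}-\lambda_j)<\omega_j. \tag{6}
$$

Hence the right side of (3), with $w_0$ and $w_N$ fixed, is a contraction in the norm $\max_{0<j<N}\sup_x|f_j(x)|/\omega_j$. This gives existence and uniqueness.

Let $X_t$ be the demand before the addition at time $t$. For every strategy, $w_{J_t}(X_t)$ is a bounded supermartingale, which gives "$\ge$" in (5). Choosing the addition at time $t$ within $\delta2^{-t-1}$ of the supremum in (3) gives expected payoff at least $w_j(x)-\delta$. There are only countably many finite paths, so no measurability assumption on $T$ is needed. ∎

**Lemma 6.** The solution has two properties.

- **(a)** For each $x$, the sequence $(w_j(x))_j$ is concave and nondecreasing.
- **(b)** For $k\ge1$, $z\in Z_k$ and every $j$, we have $w_j(x+z)\le w_j(x)+|z|(\lambda_k-\lambda_j)^+$.

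*Proof.* (a) Taking $z=0$ in (3) gives concavity. Since $L\le M$ and $M$ is nonincreasing, (5) gives $w_j(x)\le M(x)=w_N(x)$. A concave sequence whose last term is largest is nondecreasing.

(b) Put $d_j=\sup_x[w_j(x+z)-w_j(x)]$. By (3), $d_j\le p_jd_{j-1}+q_jd_{j+1}$ for interior $j$, so $(d_j)$ is convex.

The definitions of $L$ and $M$ give $d_0\le\lambda_k|z|$ and $d_N\le0$. If $k<N$, then $z+Z_k\subseteq Z_k$ gives $d_k\le0$ as well. Convexity on $[0,\lambda_k]$ and on $[\lambda_k,1]$ now gives the bound. ∎

### 2.2 The policy

**Lemma 7.** Let $f_0,\dots,f_N$ be functions with properties (a) and (b), and with $f_0\ge T$. Put $\pi_j^f=(f_{j+1}-f_j)/(\lambda_{j+1}-\lambda_j)$ for $j<N$, and $\pi_N^f=0$.

Consider any policy of the following form. When a request of size $s$ and fare $\lambda_k$ brings the demand to $x'$, and capacity $c$ remains, it picks some $\pi\in[\pi^f_k(x'),\pi^f_{k-1}(x')]$ and accepts $a=\min\{s,(c-\pi)^+\}$. Then its margin is at least $\min_j(\lambda_j-f_j(0))$.

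*Proof.* The policy is feasible because $\pi\ge0$. With revenue $v$, remaining capacity $c$ and demand $x$, define the slacks

$$S_j=v+\lambda_jc-f_j(x).$$

We show that $\min_jS_j$ never decreases. Primes denote values after the request. Property (b) gives

$$
S'_j\ge S_j+a(\lambda_k-\lambda_j)-s(\lambda_k-\lambda_j)^+. \tag{7}
$$

In particular, $S'_k\ge S_k$.

Let $j<k$. If $a=s$, then (7) gives $S'_j\ge S_j$. If $a<s$, then $c'\le\pi\le\pi_{k-1}^f(x')$. Concavity gives $f_k(x')-f_j(x')\ge c'(\lambda_k-\lambda_j)$, so $S'_j\ge S'_k\ge S_k$.

Let $j>k$. If $a=0$, then (7) gives $S'_j\ge S_j$. If $a>0$, then $c'\ge\pi\ge\pi_k^f(x')$. Concavity gives $f_j(x')-f_k(x')\le c'(\lambda_j-\lambda_k)$, so again $S'_j\ge S'_k\ge S_k$.

Initially $S_j=\lambda_j-f_j(0)$, and at all times $v-T(x)\ge S_0$. ∎

### 2.3 No policy does better

Fix any policy, possibly randomized, with margin $\mu$. Let $v(I)$ and $c(I)$ be its expected revenue and expected remaining capacity after $I$. Define the finite numbers

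$$\Delta_j=\inf_I\big[v(I)+\lambda_jc(I)-w_j(x(I))\big].$$

A sequence $I$ with demand $x$ can be extended to any total demand $y\ge x$. The extension earns at most $r\cdot(y-x)$, and at most $c(I)$ in expectation. Hence $\Delta_0\ge\mu$ and $\Delta_N\ge\mu$.

Now let $0<j<N$, and extend $I$ to $I'$ by requests with total demand $z\in Z_j$. Sales at fare $\lambda_j$ do not change $v+\lambda_jc$. Therefore

$$
\begin{aligned}
v(I)+\lambda_jc(I)&=p_j\big[v(I')+\lambda_{j-1}c(I')\big]+q_j\big[v(I')+\lambda_{j+1}c(I')\big]\\
&\ge p_jw_{j-1}(x+z)+q_jw_{j+1}(x+z)+p_j\Delta_{j-1}+q_j\Delta_{j+1}.
\end{aligned}
$$

Taking the supremum over $z$ and then the infimum over $I$ shows that $(\Delta_j)$ is concave. So $\Delta_j\ge\mu$ for all $j$. The empty sequence now gives $\mu\le\lambda_j-w_j(0)$ for all $j$.

Lemma 7 with $f=w$ matches this bound, and Lemma 6(a) gives the nesting. For $T_{C,R}$ we have $L(0)=0$ and $M\le1$, so the conditions at $j=0$ and $j=n$ hold automatically. This proves Theorem 1. ∎

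By (5), $w_j(0)$ is continuous in $(C,R)$. The achievable set is therefore closed, and the policy attains every point of its Pareto frontier.

### 2.4 The two-class case

For $n=2$, Theorem 1 says that $(C,R)$ is achievable exactly when

$$(1-r_1)L(s,0)+r_1M(s,0)\le r_1\qquad\text{for all }s\ge0.$$

We also recover a booking limit that depends only on low-fare demand, as in [5], without assuming convexity. Put $A(s)=\sup_{s'\le s}L(s',0)/r_1$. This function is nondecreasing, is 1-Lipschitz by Lemma 6(b), and has $A(0)=0$. While capacity lasts, accept all class-2 demand and keep class-1 sales equal to $A(x_1)$.

If capacity remains at the end, the revenue is $r_1A(x_1)+x_2\ge L(x_1,0)+x_2\ge T(x)$. Otherwise it is at least $1-(1-r_1)A(x_1)$, which the displayed condition bounds below by $M(x_1,0)\ge T(x)$.

## 3. Box advice: proof of Theorem 2

Put $\bar u_m=\min\{u_m,\max\{1,\ell_m\}\}$. For $\gamma\in[0,1]$, the function $\gamma\,\mathrm{OPT}(y)-r\cdot y$ is nonincreasing. So for $x\le u$,

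$$
L(x)=\max\{R\,\mathrm{OPT}(x),\ C\,\mathrm{OPT}(x\vee\ell)-r\cdot(\ell-x)^+\},\qquad M(x)=\max\{R,\ C\,\mathrm{OPT}(\bar u)\}. \tag{8}
$$

For $x\not\le u$ we have $L=R\,\mathrm{OPT}$ and $M=R$. Define

$$\phi_i(x)=1-\sum_{m>i}(r_m-r_{m-1})\Big(1-\frac{r_i}{r_m}\Big)(1-x_m-\dots-x_n)^+.$$

Put $b_0=L$ and $b_i=R\phi_i$ for $0<i<n$. Let $x^{(k)}$ be $x$ with $x_m$ replaced by $\max\{x_m,\bar u_m\}$ for each $m\le k$.

**Proposition 8.** If $x\not\le u$, then $w_i(x)=R\phi_i(x)$. If $x\le u$, then $w_n(x)=M(x)$ and, for $k=n-1,\dots,1$,

$$
w_k(x)=\max_{0\le i\le k}\frac{(r_{k+1}-r_k)\,b_i(x^{(k)})+(r_k-r_i)\,w_{k+1}(x)}{r_{k+1}-r_i}. \tag{9}
$$

*Proof.* Let $x\not\le u$. Coordinates above $H$ never change. By (1), the payoff in (5) is therefore at most

$$R\sum_m(r_m-r_{m-1})\big[\mathbf 1\{H\ge m\}+\mathbf 1\{H<m\}\min\{1,x_m+\dots+x_n\}\big].$$

Adding one unit at every step gives equality. By (4), the expectation from level $i$ is $R\phi_i(x)$. This *flooding* strategy earns at least $R\phi_i(x)$ from every $x$, because $L\ge R\,\mathrm{OPT}$ and $M\ge R$ everywhere.

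Now fix $x\le u$, and let $b_n$ be the constant $M(x)$. We claim that

$$
w_k(x)=\sup_{\sigma\le\tau}\mathbb E_k\big[b_{J_\sigma}(x^{(H_\sigma)})\big], \tag{10}
$$

where $\sigma$ ranges over stopping times. On $\{y\le u\}$, each $b_i(y)$ is nondecreasing and depends only on the numbers $\min\{y_m,\bar u_m\}$ with $m>i$.

Given a strategy, let $\sigma$ be the time at which its addition first leaves $\{y\le u\}$, or $\tau$ if there is no such time. Let $y$ be the demand on arrival at time $\sigma$, and let $i=J_\sigma$. The conditional expected payoff is at most $b_i(y)$. For interior $i$, this follows from the first case, since $\phi_i$ ignores coordinate $i$. Also $b_i(y)\le b_i(x^{(H_\sigma)})$, because $y\le u$ and $y$ agrees with $x$ above $H_\sigma$. This proves "$\le$" in (10).

Given $\sigma$, raise each coordinate visited before $\sigma$ to its value in $x^{(n)}$, and flood from time $\sigma$ on. Every level in $(J_\sigma,H_\sigma]$ was visited before $\sigma$. So the demand at that time agrees with $x^{(H_\sigma)}$ above $J_\sigma$. This proves "$\ge$".

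In (10), the running maximum equals $k$ until the walk reaches $k+1$. At that moment the optimal continuation value is $w_{k+1}(x)$. So we are stopping a martingale on $\{r_0,\dots,r_{k+1}\}$, with reward $b_i(x^{(k)})$ at $r_i$ for $i\le k$, and reward $w_{k+1}(x)$ at $r_{k+1}$.

Among the lines joining the last reward point to another one, take the line that is highest at $r_k$, and let $i$ index its other point. This line dominates all the rewards. By optional stopping, its height at $r_k$ bounds the value. Stopping on first reaching $\{i,k+1\}$ attains that height, which is (9). ∎

For each $k$, suffix sums give all the values $b_i(x^{(k)})$ in $O(n)$ operations. So all protection levels are found in $O(n^2)$ operations.

For the frontier, set $x=0$ and use variables $C,R,W_1,\dots,W_n$. Impose $0\le C,R\le1$ and the following constraints:

- $W_n\ge M(0)$;
- $W_k\le r_k$ for $k<n$;
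- $W_k$ is at least each fraction in (9), with $W_{k+1}$ in place of $w_{k+1}(0)$.

By (8), each of these amounts to at most two linear inequalities. Since (9) is monotone in $w_{k+1}$, the system is feasible for a given $(C,R)$ exactly when $w_k(0)\le r_k$ for all $0<k<n$. This proves Theorem 2. ∎

## 4. Approximation: proof of Theorem 3

Let $T=T_{C,R}$. We obtain the factor $1-2\varepsilon$, which suffices after halving $\varepsilon$. The main issue is that numerical errors must not accumulate over an unbounded number of requests.

**Step 1: round the fares.** Put $N=\lceil1/(\varepsilon r_1)\rceil$ and $\lambda_j=j/N$. Round each fare up to a level $\hat r_i$, so that $r_i\le\hat r_i\le(1+\varepsilon)r_i$. Keep the classes distinct and keep $T$ unchanged. In this section, $L$, $M$ and $w$ refer to the rounded fares. They take values in $[0,1]$.

Put $\eta=1/(3N^3)$. Step 4 computes, for any given $x$, estimates $\tilde w_j(x)$ within $\eta$ of $w_j(x)$.

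If $\tilde w_j(0)>\lambda_j+\eta$ for some $j$, report that $(C,R)$ is not achievable. This is correct by Section 2.3, since $T$ cannot be earned even at the higher fares. Otherwise $w_j(0)\le\lambda_j+2\eta$ for all $j$.

**Step 2: make the policy tolerate errors.** Put $\gamma=2N^2\eta$ and

$$f_j=w_j+\gamma\lambda_j(2-\lambda_j).$$

The added term is concave, nondecreasing and independent of $x$. So $f$ satisfies the hypotheses of Lemma 7. For $0<k<N$,

$$\pi^f_k=\pi^w_k+2\gamma(1-\lambda_k)-\frac\gamma N,\qquad \pi^f_{k-1}\ge\pi^w_k+2\gamma(1-\lambda_k)+\frac\gamma N.$$

The estimate $N(\tilde w_{k+1}-\tilde w_k)$ of $\pi_k^w$ has error at most $2N\eta=\gamma/N$. Hence the computable protection level

$$N(\tilde w_{k+1}-\tilde w_k)+2\gamma(1-\lambda_k)$$

lies in $[\pi^f_k,\pi^f_{k-1}]$. At level $N$, use protection level $0$. By Lemma 7, this policy earns at least

$$T-2\eta-\gamma\ \ge\ T-1/N\ \ge\ T-\varepsilon r_1$$

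at the rounded fares. At the true fares it therefore earns at least $(1-\varepsilon)T-\varepsilon r_1$.

**Step 3: remove the additive loss.** Simulate this policy and accept $1-\varepsilon$ times what it accepts. Use the remaining $\varepsilon$ of capacity, first come first served, on the demand left over.

If this reserve is never exhausted, all demand is accepted and the revenue is $\mathrm{OPT}\ge T$. Otherwise the reserve earns at least $\varepsilon r_1$, and the total revenue is at least $(1-\varepsilon)^2T\ge(1-2\varepsilon)T$.

**Step 4: compute the estimates.** Iterate (3), starting from $M$ at all interior levels. By (6), the contraction factor is at most $1-4/N^2$. The initial error in the weighted norm is at most $2N$. So $D=O(N^2\log N)$ iterations give error at most $\eta/2$.

*For part 1,* unroll the $D$ iterations from $(j,x)$. This gives a binary tree of walk paths with at most $2^D$ leaves. We choose an addition at each internal node and maximize the expected leaf payoff. Leaves at level $0$ pay $L$, and all other leaves pay $M$.

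At a leaf with demand $X$, introduce variables $y\ge X$ and $a$, with $0\le a\le y$ and $|a|\le1$. The leaf has two options:

- receive $R\,r\cdot a$; or
- impose $y\in K$ and receive $C\,r\cdot a$.

At leaves of level $0$, subtract $\hat r\cdot(y-X)$. Optimizing over $y$, $a$ and the option gives exactly the leaf payoff.

Once the options are fixed, the whole problem is one convex program of the stated form, with $O(n2^D)$ variables. Take the best value over the at most $2^{2^D}$ choices of options.

*For part 2,* put $\delta=\eta/(2n)$. Restrict the cumulative addition to $x$ to the grid $\delta\mathbb Z^n\cap[0,U+1]^n$. Given any strategy, cap each coordinate of its cumulative addition at $U+1$ and round it down to the grid. The result is again a strategy.

Capping changes neither $L$ nor $M$. Indeed, once a coordinate exceeds $U$, the demand is outside $K$ and $T$ no longer depends on that coordinate. Rounding down does not decrease $M$, and it decreases $L$ by at most $n\delta$. By (5), the restriction therefore costs at most $\eta/2$.

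The proof of Lemma 5 applies to the restricted problem. We solve it to accuracy $\eta/2$ by $D$ iterations on a table of size $(nUN)^{O(n)}$. Each required value of $L$ or $M$ takes two convex programs. ∎

## 5. Hardness: proof of Theorem 4

We reduce from unweighted MAX-CUT, which is NP-hard [8]. Let $G$ be a graph with $\nu$ vertices and maximum cut size $\mathrm{mc}$. Let $\theta$ be an integer between $0$ and the number of edges. We will decide whether $\mathrm{mc}\le\theta$.

In the construction, demand in the low classes selects a cut. The highest level reached by the walk then selects an edge to test.

### 5.1 The instance

List both orientations of every edge as $(a_t,b_t)$, for $1\le t<m$. Put $n=2\nu+m+1$ and $S=\nu+m$. Set

$$\frac1{r_j}=20-\frac{10j}n\quad(1\le j<n),\qquad R=\frac14,\qquad \alpha=\frac1{4n},\qquad\kappa=\frac1{2560n^2},$$

$$C=1-R\alpha S-\frac{10\kappa\theta}n.$$

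Then $1/20<r_j<1/10$ for $1\le j<n$, and $7/8\le C<1$.

In this section $x\in\mathbb R_+^{n-1}$ is identified with $(x,0)$, since strategies never add class-$n$ demand. Use the scaled coordinates $\xi_j=(1-r_j)x_j/\alpha$, and write $z_t=\xi_{2\nu+t}$. Define the downward-closed polytope

$$P=\{x\ge0:\ \xi_{2a-1}+\xi_{2a}\le1\ \ (1\le a\le\nu),\quad z_t\le1\ \ (1\le t\le m)\}.$$

Put $g_t=\xi_{2a_t}-\xi_{2b_t}$ for $1\le t<m$, and $g_0=g_m=0$. On $P$,

$$
\sum_tg_t^+=\sum_{\text{edges }ab}|\xi_{2a}-\xi_{2b}|\le\mathrm{mc}, \tag{11}
$$

because a convex function on a cube is maximized at a vertex. Finally, define

$$\beta(x)=\min_{0\le t\le m}\Big\{g_t+2\sum_{s\le t}(1-z_s)+2\sum_{s>t}z_s\Big\},\qquad h(x)=\frac{(C-R)\,r\cdot x-\kappa\beta(x)}{1-C},$$

$$K=\{(x,y):x\in P,\ h(x)\le y\le1\}.$$

The function $h$ is a maximum of $m+1$ affine functions. So $K$ is a polytope given by $O(n)$ inequalities of polynomial bit size.

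### 5.2 The functions $L$ and $M$

Per unit increase of $\xi_j$, the term $(C-R)\,r\cdot x$ grows by at least $\alpha/40\ge2\kappa$, while $\beta$ changes by at most $2$. So $h$ is nondecreasing. Also $h(0)=0$.

On $P$ we have $|x|\le10\alpha S/9<1/3$, $\ r\cdot x\le\alpha S/9$ and $\beta\ge-1$. Hence $h\le1/3+4\kappa/(\alpha S)\le1/2$. In particular, the demand $(x,h(x))$ fits within capacity.

Let $x\in P$. The contribution of $K$ to $L(x)$ is the maximum of

$$C\,\mathrm{OPT}(x',y)-r\cdot(x'-x)-y$$

over $(x',y)\in K$ with $x'\ge x$. This expression is nonincreasing in $(x',y)$, and $h$ is nondecreasing. So the maximum is at $(x,h(x))$, where it equals $R\,r\cdot x+\kappa\beta(x)$. Since also $(x,1)\in K$,

$$
L(x)=R\,r\cdot x+\kappa\beta(x)^+,\qquad M(x)=C\qquad(x\in P). \tag{12}
$$

Outside $P$ we have $L\le R/10$ and $M=R$. A strategy that leaves $P$ at level $j$ thus has conditional expected payoff at most $R/10+Rr_j\le3Rr_j<Cr_j$. Making no further additions instead earns at least $Cr_j$. So we may restrict (5) to strategies that stay in $P$.

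Start such a strategy at an interior level $i$ with zero demand. Class-$j$ demand is added only when the conditional probability of $B=1$ is $r_j$. Hence $\mathbb E[BX_j]=r_j\mathbb E[X_j]$, which rearranges to

$$\mathbb E[(1-B)r_jX_j]=\alpha\,\mathbb E[B\,\xi_j(X)].$$

Put $d=S-\sum_j\xi_j(X)\ge0$. By (12),

$$
\mathbb E[\text{payoff}]-r_i=\kappa\,\mathbb E[(1-B)\beta(X)^+]-R\alpha\,\mathbb E[Bd]-\frac{10\kappa\theta r_i}n. \tag{13}
$$

### 5.3 The value of the control problem

**Lemma 9.** For $0<i<n$,

$$w_i(0)-r_i\le\frac{10\kappa r_i}n(\mathrm{mc}-\theta),$$

with equality for $i=1$.

*Proof.* *Upper bound.* For $1\le s\le m$, let $\tau_s$ be the first time the walk is at level $2\nu+s$ or higher. Define:

- $d_s$ as the value of $1-z_s$ just after the addition at time $\tau_s$;
- $d_0$ as the value of $\nu-\sum_{j\le2\nu}\xi_j$ at time $\tau_1$;
- $g_t^*$ as the value of $g_t$ at time $\tau_1$.

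Each is set to $0$ if the relevant time is infinite.

Consecutive levels differ by at least $1/(40n)$. From an interior level $j$, the probability of stepping up and reaching $n$ without returning to $j$ is therefore

$$\frac{r_j-r_{j-1}}{r_{j+1}-r_{j-1}}\cdot\frac{r_{j+1}-r_j}{1-r_j}\ \ge\ \frac1{80n}.$$

On that event, $B=1$ and the coordinates up to $j$ never change again.

The quantity $d$ is the sum of the final values of the nonnegative terms $\nu-\sum_{j\le2\nu}\xi_j$ and $1-z_1,\dots,1-z_m$. Apply the preceding bound to each term at the time used to define the corresponding $d_s$. This gives

$$
R\alpha\,\mathbb E[Bd]\ \ge\ \frac{R\alpha}{80n}\sum_{s=0}^m\mathbb E[d_s]\ =\ 2\kappa\sum_{s=0}^m\mathbb E[d_s]. \tag{14}
$$

Now suppose $B=0$. If $H\le2\nu$, then $z=0$ and $\beta(X)\le0$. If $H=2\nu+t$ with $t\ge1$, the final demand satisfies $z_s=0$ for $s>t$, $\ 1-z_s\le d_s$ for $s\le t$, and $g_t\le g_t^*+d_0$. Therefore

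$$
(1-B)\beta(X)^+\le\sum_{t=1}^{m-1}\mathbf 1\{H=2\nu+t\}\,(g_t^*)^++2\sum_{s=0}^md_s. \tag{15}
$$

If $i>2\nu$, every $g_t^*$ is zero. Otherwise $\tau_1$ is finite with probability $r_i/r_{2\nu+1}$. Given the history up to $\tau_1$, each event $\{H=2\nu+t\}$ with $1\le t<m$ has probability $10r_{2\nu+1}/n$, by (4). By (11), the first sum in (15) has expectation at most $10r_i\,\mathrm{mc}/n$. Substituting (14) and (15) into (13) proves the upper bound.

*Lower bound.* Start at level $1$, and let $\chi\in\{0,1\}^\nu$ describe a maximum cut. At the first visit to each level, set the corresponding coordinate to $\xi_{2a}=\chi_a$, $\ \xi_{2a-1}=1-\chi_a$, or $z_t=1$.

If $B=1$, every interior level was visited, so $d=0$. If $H=2\nu+t$ with $1\le t<m$, then

$$\beta(X)=\min_s\,(g_s+2|s-t|)=g_t.$$

Each of these events has probability $10r_1/n$, and $\sum_tg_t^+=\mathrm{mc}$. So (13) attains the bound. ∎

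If $\mathrm{mc}\le\theta$, Lemma 9 and Theorem 1 show that $(C,R)$ is achievable.

If $\mathrm{mc}\ge\theta+1$, every policy has margin at most $-10\kappa r_1/n<-1/(5120n^3)=-\varepsilon$. Since $T_{C,R}\le1$, no policy achieves $((1-\varepsilon)C,(1-\varepsilon)R)$.

The $\varepsilon$-gap problem therefore decides whether $\mathrm{mc}\le\theta$. This proves Theorem 4. ∎

## 6. Remaining questions

The dependence on $\varepsilon$ in Theorem 3(1) is doubly exponential. Theorem 4 excludes polynomial dependence unless P = NP, but does not exclude single-exponential dependence. We also leave open whether the frontier for general polytopes can be computed exactly in polynomial time for fixed $n\ge3$.
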